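\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp Growth Bounds in Coset Leader Graphs\\ and the Rate of LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponent in the theorem of Iceland and Samorodnitsky on
metric balls in the coset leader graph of a binary code with parity checks of
weight at most $w$. Disjoint checks are extremal for every $w$. This was known
only for $w=3$.

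We then replace balls by distributions on the graph, and prove that every
linearly independent check makes its own contribution to a logarithmic Sobolev
functional. This gives stronger rate versus distance bounds for LDPC codes. For
$w=3$ and relative distance $0.2$ the new bound is about $0.269$, which is below
the Gilbert--Varshamov rate. We also improve, for every $w$ and every relative
distance, on all the general bounds given by the criterion of Alrabiah and
Guruswami.
\end{abstract}

\section{Introduction}

The subject of this paper is the trade-off between rate and distance for binary
codes with sparse parity checks.

For $0<\delta<1/2$, let $R(\delta)$ be the largest asymptotic rate of binary
codes of relative distance at least $\delta$. The Gilbert--Varshamov bound and
the first JPL bound \cite{MRRW} give
\[
1-H(\delta)\le R(\delta)\le H\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big),
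\]
where $H$ is the binary entropy function. Both this upper bound and the stronger
second JPL bound were improved in 2026 \cite{OAI,AG,GJL,Salmon}.

Fix $w\ge3$. We call a linear code $C\subseteq\F_2^n$ a \emph{$w$-LDPC code} if
$C^\perp$ has a basis of vectors, called checks, of weight at most $w$. Let
$R_w(\delta)$ be the analogue of $R(\delta)$ for these codes. We say that
$C^\perp$ has \emph{full support} if every coordinate lies in some check. This
holds whenever $C$ has distance at least $2$, and it implies
\begin{equation}\label{eq:dim}
\dim C^\perp\ge n/w .
\end{equation}

LDPC codes go back to Gallager \cite{Gallager}. Upper bounds on $R_w(\delta)$
were proved by Burshtein, Krivelevich, Litsyn and Miller \cite{BKLM} and by
Ben-Haim and Litsyn \cite{BHL}. Later bounds use the \emph{coset leader graph}
$\T$, the Cayley graph of $\F_2^n/C^\perp$ with generators $e_1,\dots,e_n$. The
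weight $|A|$ of a coset $A$ is the least weight of its elements, and $B_\T(r)$
is the set of cosets of weight at most $r$. Friedman and Tillich related these
balls to the size of the code.

\begin{theorem}[\cite{FT}]\label{thm:FT}
If a linear code $C$ has relative distance $\delta$ and
$\rho=\frac12-\sqrt{\delta(1-\delta)}$, then $|C|\le2^{o(n)}|B_\T(\rho n)|$.
\end{theorem}

The main theorem of Iceland and Samorodnitsky \cite{IS} says that for a $w$-LDPC
code whose dual has full support, $B_\T(\rho n)$ is smaller than the Hamming
ball of the same radius by a factor $2^{cn}$, with
$c\ge\frac{\log e}{8w^2}(\rho^w/2)^{w+1}$. Shangguan and Yang \cite{SY}
strengthened this by introducing, for a subspace $V\subseteq\F_2^n$, the
generating function
\[
Q_V(\lambda)=\sum_{A\in\F_2^n/V}\lambda^{|A|},\qquad 0<\lambda\le1 .
\]
They proved $Q_{C^\perp}(\lambda)\le(1+\lambda)^n(1+\lambda^w)^{-n/w}$, with
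better estimates for $w=3$ and $w=4$. Their estimate is sharp for $w=3$. The
extremal problem for larger $w$ was left open (see \cite[Conjecture 5.1]{SY}).

Our main technical result solves this problem. Put
\[
q_s(\lambda)=\frac12\sum_{i=0}^s\binom si\lambda^{\min\{i,s-i\}},\qquad
P_s(\lambda)=\frac{q_s(\lambda)}{(1+\lambda)^s},
\]
so that $q_s$ is the generating function of the repetition code of length $s$.
For $0<\rho<1/2$ define
\[
c^*(w,\rho)=H(\rho)-\min_{0<\lambda\le1}
\Big\{\frac1w\log q_w(\lambda)-\rho\log\lambda\Big\}.
\]

\begin{theorem}\label{thm:ball}
\begin{enumerate}
\item If $v_1,\dots,v_m$ is any basis of a subspace $V\subseteq\F_2^n$, then for
$0<\lambda\le1$
\[
Q_V(\lambda)\le(1+\lambda)^n\prod_{i=1}^mP_{|v_i|}(\lambda).
\]
Equality holds when the $v_i$ have disjoint supports.
\item If $C$ is a $w$-LDPC code and $C^\perp$ has full support, then
\[
Q_{C^\perp}(\lambda)\le q_w(\lambda)^{n/w}
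\qquad\text{and}\qquad
|B_\T(\rho n)|\le2^{(H(\rho)-c^*(w,\rho))n}.
\]
For every $w$ and $\rho$, the constant $c^*(w,\rho)$ is best possible.
\end{enumerate}
\end{theorem}

For fixed $w$ and $\rho\to0$ we have, with $\ell=\lceil w/2\rceil$,
\begin{equation}\label{eq:asym}
c^*(w,\rho)=(1+o(1))\,\frac{\log e}{w}\binom{2\ell-1}{\ell}\rho^{\ell}.
\end{equation}
The general constants in \cite{IS} and \cite{SY} are of order $\rho^{w(w+1)}$
and $\rho^w$ respectively. Theorems~\ref{thm:FT} and~\ref{thm:ball} immediately
give the following.

\begin{corollary}\label{cor:ball}
$R_w(\delta)\le H(\rho)-c^*(w,\rho)$, where
$\rho=\frac12-\sqrt{\delta(1-\delta)}$.
\end{corollary}

Short checks also raise the Rayleigh quotients of small sets in $\T$, an effect
that Theorem~\ref{thm:FT} does not see. Alrabiah and Guruswami \cite{AG}
exploited it, in the language of quantum channels, using one check for each
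coordinate. For $w=3$ and $\delta\ge1/6$ they improved on the explicit bound of
\cite{SY}. Our main rate bound uses all the checks in a basis, however they
overlap. For $0\le t\le1/2$ let $a_i=t^i(1-t)^{w-i}+t^{w-i}(1-t)^i$ and
\[
\beta(t)=2\sqrt{t(1-t)},\quad
\beta_w(t)=\sum_{i=0}^{w-1}\binom{w-1}{i}\sqrt{a_ia_{i+1}},\quad
h_w(t)=wH(t)+\frac12\sum_{i=0}^w\binom wi a_i\log a_i .
\]

\begin{theorem}\label{thm:rate}
Let $w\ge3$, $0<\delta<1/2$ and $R=R_w(\delta)$. There is $0\le t<1/2$ such that
\[
R=H(t)-(1-R)\,h_w(t)
\qquad\text{and}\qquad
1-2\delta\ \ge\ \beta(t)+w(1-R)\big(\beta_w(t)-\beta(t)\big).
\]
\end{theorem}

The first relation says $R=\frac{H(t)-h_w(t)}{1-h_w(t)}$, so the bound is an
explicit curve parametrized by $t$. The factor $w(1-R)$ is the average number of
checks containing a coordinate, when all checks have weight $w$.

When $w$ is large, the gain from sparsity may be smaller than the recent gains
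for general codes. Our last result combines the two. A \emph{channel} $W$ is a
pair of density matrices $\sigma_0,\sigma_1$ on a finite-dimensional space,
exchanged by a unitary involution. Let $\chi(W)$ be its Holevo information for a
uniform input, and let
\[
p_e(W)=\Tr\big(\sigma_0(\sigma_0+\sigma_1)^{-1/2}\sigma_1(\sigma_0+\sigma_1)^{-1/2}\big),
\qquad
\kappa(\delta)=\inf\{\chi(W):p_e(W)<\delta\}.
\]
The criterion of \cite[Theorem 1]{AG} states that $R(\delta)\le\kappa(\delta)$,
and it is shown there that $\kappa$ lies strictly below both JPL bounds. See
\cite{GJL,Salmon} for related work on Delsarte's linear program. Let $W_s$ be
the channel which, on input $y$, sends a uniformly random $s$-bit string of
parity $y$ through $s$ copies of $W$.

\begin{theorem}\label{thm:cq}
Let $w\ge3$, $0<\delta<1/2$ and $R=R_w(\delta)$. Every channel with
$p_e(W)<\delta$ satisfies $R\le\chi(W)-(1-R)\chi(W_w)$. Consequently, with
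$\delta_w=\frac12(1-(1-2\delta)^w)$,
\[
R_w(\delta)\le1-\frac{1-\kappa(\delta)}{1-\kappa(\delta_w)}<\kappa(\delta).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:ball} is sharp, but we do not claim this for the rate bounds.
The new ingredients are Lemmas~\ref{lem:split} and~\ref{lem:gain}.
Theorem~\ref{thm:cq} is a combination of \cite{AG}, a strong converse from
\cite{BDR}, and Gallager's syndrome argument as used in \cite{BKLM}.
\end{remark}

\subsubsection*{Comparing with Known Bounds}
For all $w\ge3$ and $0<\delta<1/2$, Theorem~\ref{thm:rate} is strictly stronger
than Corollary~\ref{cor:ball}, hence than the bounds obtained from balls in
\cite{IS,SY}. It is also strictly stronger than the one-check method of
\cite{AG}. For $w=3$ and $\delta=0.3$, these two approaches give about $0.227$
and $0.206$, while Theorem~\ref{thm:rate} gives about $0.155$.

\subsubsection*{Organization}
Sections~\ref{sec:ball}, \ref{sec:rate} and~\ref{sec:cq} contain the proofs of
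Theorems~\ref{thm:ball}, \ref{thm:rate} and~\ref{thm:cq}.
Section~\ref{sec:compare} justifies the comparisons above.

\subsubsection*{Notation}
Logarithms are to base $2$. We write $|v|$ for Hamming weight, $H$ also for the
Shannon entropy of a distribution or random variable, and $*$ for convolution.

\section{Proof of Theorem~\ref{thm:ball}}\label{sec:ball}

We interpret $Q_V$ as a probability of correct decoding. Fix $\lambda$. For bits
$y,b$, let $\omega(y|b)$ equal $\frac1{1+\lambda}$ if $y=b$ and
$\frac\lambda{1+\lambda}$ otherwise. For an $N\times m$ binary matrix $M$ put
\[
P(M)=2^{-m}\sum_{y\in\F_2^N}\ \max_{u\in\F_2^m}\ \prod_{j=1}^N
\omega\big(y_j\,\big|\,(Mu)_j\big).
\]
This is the best probability of guessing a uniform $u$ from a noisy copy of
$Mu$. If the columns of $M$ are the basis $v_1,\dots,v_m$ of $V$, the maximum
equals $\lambda^{|y+V|}/(1+\lambda)^n$. Each coset contains $2^m$ vectors $y$,
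so
\begin{equation}\label{eq:PQ}
P(M)=Q_V(\lambda)/(1+\lambda)^n .
\end{equation}
In particular, $P_s(\lambda)$ is the best probability of guessing a bit from $s$
noisy copies. Hence $P_1\le P_2\le\dots\le1$.

\begin{lemma}\label{lem:split}
Let $M'$ be obtained from $M$ by replacing a nonzero row, with support $J$, by
the $|J|$ unit rows $e_i$, $i\in J$. Then $P(M')\ge P(M)$.
\end{lemma}

\begin{proof}
Fix the values $y_j$ for all the unchanged rows, and let $F(u)$ be the product
of the corresponding factors. For $b\in\{0,1\}$, let $u^b$ maximize $F(u)$
subject to $\sum_{i\in J}u_i=b$. The contribution of the fixed values to
$2^mP(M)$ is
\begin{equation}\label{eq:old}
\sum_{y\in\F_2}\max_b F(u^b)\,\omega(y|b).
\end{equation}
The vectors $u^0$ and $u^1$ have different parities on $J$, so $u^0_i\ne u^1_i$
for some $i\in J$. The contribution to $2^mP(M')$ is
\[
\sum_{z\in\F_2^J}\max_uF(u)\prod_{j\in J}\omega(z_j|u_j)
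\ \ge\ \sum_{z_i\in\F_2}\max_bF(u^b)\,\omega(z_i|u^b_i).
\]
Here we restricted the maximum to $u^0,u^1$, and moved the sum over the $z_j$
with $j\ne i$ inside it. Since $u^b_i=b+u^0_i$, the substitution $y=z_i+u_i^0$
turns the right side into \eqref{eq:old}.
\end{proof}

Start with the matrix whose columns are $v_1,\dots,v_m$. Delete its zero rows,
which does not change $P$, and apply the lemma to every other row. Column
weights are preserved, so the final matrix consists of $|v_i|$ copies of the row
$e_i$ for each $i$. For this matrix the sum and the maximum factor over $i$, and
$P=\prod_iP_{|v_i|}$. By \eqref{eq:PQ} this proves the inequality in the first
part. If the supports are disjoint, no row needs to be split and equality holds.

For the second part, \eqref{eq:dim} and the monotonicity of $P_s$ give
\[
Q_{C^\perp}(\lambda)\le(1+\lambda)^nP_w(\lambda)^{\dim C^\perp}
\le(1+\lambda)^nP_w(\lambda)^{n/w}=q_w(\lambda)^{n/w}.
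\]
As in \cite{SY}, we now use
$|B_\T(\rho n)|\le\lambda^{-\rho n}Q_{C^\perp}(\lambda)$ and minimize over
$\lambda$.

To see that the exponent is optimal, let $w$ divide $n$ and let $C^\perp$ be
spanned by $n/w$ disjoint vectors of weight $w$. There are $2^{(w-1)n/w}$
cosets. The weight of a uniformly random one is a sum of $n/w$ independent
copies of a variable $Z$ with $\E\lambda^Z=q_w(\lambda)/2^{w-1}$. Cram\'er's
theorem for the lower tail gives
$\frac1n\log|B_\T(\rho n)|\to H(\rho)-c^*(w,\rho)$. \qed

\medskip
We also verify \eqref{eq:asym}. The function $\log(1+\lambda)-\rho\log\lambda$
has minimum $H(\rho)$, attained at $\lambda_0=\rho/(1-\rho)$. If $\lambda_1$ is
the minimizer in the definition of $c^*$, it follows that
\[
-\tfrac1w\log P_w(\lambda_0)\le c^*(w,\rho)\le-\tfrac1w\log P_w(\lambda_1).
\]
For small $\rho$ we have $\lambda_1q_w'(\lambda_1)=w\rho\,q_w(\lambda_1)$, so
$\lambda_1\sim\rho$. Finally,
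$1-P_w(\lambda)\sim\binom{2\ell-1}{\ell}\lambda^\ell$ as $\lambda\to0$.

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

For a distribution $p$ on $\F_2^n$ or on $\T$, define its \emph{energy}
\[
\En(p)=\sum_{j=1}^n\sum_x\sqrt{p(x)\,p(x+e_j)} .
\]
This is the Rayleigh quotient of $\sqrt p$ for the adjacency operator. Let
$X\in\F_2^n$ have independent coordinates equal to $1$ with probability $t$, and
let $\mu_t$ be the law of $X+C^\perp$. We will show that the checks force
$\mu_t$ to have small entropy and large energy. On the other hand, the distance
of $C$ bounds the energy as long as the entropy is somewhat below $\dim C$.

For $0<t<1/2$ put $\tau(t)=\beta'(t)/H'(t)$. If $e^{2\theta}=(1-t)/t$, then
$\tau(t)=\ln2\cdot\frac{\sinh\theta}{\theta}$. Thus $\tau$ is positive and
decreasing, and it extends continuously to $t=1/2$. Until further notice we fix
$0<t<1/2$ and write
\[
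\tau=\tau(t),\qquad\Phi(p)=\En(p)-\tau H(p),\qquad\phi=\beta(t)-\tau H(t).
\]

The first lemma is the tangent form of Samorodnitsky's logarithmic Sobolev
inequality \cite{Sam}. We include its short proof.

\begin{lemma}\label{lem:LS}
If a distribution $p$ on $\F_2^n$ is supported on a subcube of dimension $s$,
then $\Phi(p)\le s\phi$. Equality holds if the $s$ free coordinates are
independent and equal to $1$ with probability $t$.
\end{lemma}

\begin{proof}
The function $\beta(u)-\tau H(u)$ on $[0,1]$ is symmetric about $1/2$. On
$(0,1/2)$ its derivative is $H'(u)(\tau(u)-\tau)$, so its maximum is $\phi$.

Directions leaving the subcube contribute nothing to $\En$, so we may assume
$n=s$. Let $Y$ have law $p$ and put $u_j=\Pr(Y_j=1\mid Y_1,\dots,Y_{j-1})$. Then
$H(p)=\sum_j\E H(u_j)$. The Cauchy--Schwarz inequality, applied to the sum over
$x_{j+1},\dots,x_s$, gives $\sum_x\sqrt{p(x)p(x+e_j)}\le\E\beta(u_j)$. Hence
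$\Phi(p)\le\sum_j\E[\beta(u_j)-\tau H(u_j)]\le s\phi$. The equality case is a
direct computation.
\end{proof}

Next we consider the effect of a single check $v$ of weight $s\ge1$. For a
distribution $p$ on $\F_2^n$ let
\[
p^v(x)=\tfrac12\big(p(x)+p(x+v)\big),\qquad G_v(p)=\Phi(p^v)-\Phi(p)+\tau .
\]
Let $b$ be the law of a vector whose coordinates in $\supp v$ are independently
$1$ with probability $t$, and whose other coordinates are $0$. Put $a=b^v$. The
definitions of $\beta_s$ and $h_s$ say exactly that $\En(a)=s\beta_s(t)$ and
$1+H(b)-H(a)=h_s(t)$. Therefore
\begin{equation}\label{eq:Delta}
G_v(b)=\Delta_s(t),\qquad\text{where}\quad
\Delta_s(t)=s\big(\beta_s(t)-\beta(t)\big)+\tau(t)h_s(t).
\end{equation}
The key fact is that further noise, even if correlated between coordinates,
cannot reduce this gain.

\begin{lemma}\label{lem:gain}
Let $1\le s\le w$ and let $p=\nu*b$, where $\nu$ is any distribution on
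$\F_2^n$. Then
\begin{enumerate}
\item $1+H(p)-H(p^v)\ge h_s(t)\ge h_w(t)$;
\item $G_v(p)\ge\Delta_s(t)\ge\Delta_w(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$, $N$, $U$ be independent, with $Z\sim\nu$, $N\sim b$ and $U$ a uniform
bit. Then
\[
1+H(p)-H(p^v)=H(U\mid Z+N+Uv)\ge H(U\mid N+Uv)=h_s(t).
\]
Thus $h_s$ is the conditional entropy of a bit given $s$ noisy copies, which
does not increase with $s$. This proves the first part.

Call $\pi:\F_2^n\to[0,1]$ a \emph{splitting} for $v$ if $\pi(x)+\pi(x+v)=1$ for
all $x$. If $q$ is a distribution invariant under translation by $v$, then
$2q\pi$ is a distribution and $(2q\pi)^v=q$. Every distribution $p$ has this
form, with $q=p^v$. Averaging the terms for $x$ and $x+v$ in $\En(2q\pi)$ and in
$H(2q\pi)$, we find that $G_v(2q\pi)=\Gamma(q,\pi)$, where
\[
\Gamma(q,\pi)=\sum_{j,x}\sqrt{q(x)q(x+e_j)}\;K\big(\pi(x),\pi(x+e_j)\big)
+\tau\sum_xq(x)H(\pi(x))
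\]
and $K(u,u')=1-\sqrt{uu'}-\sqrt{(1-u)(1-u')}$. We have $K\ge0$, so
\emph{$\Gamma(q,\pi)$ is concave in $q$ for fixed $\pi$.}

Let $a_z$ be the translate of $a$ by $z$. For any splitting $\pi$, the
distribution $2a_z\pi$ is supported on a subcube of dimension $s$. By
Lemma~\ref{lem:LS} and the translation invariance of $\Phi$,
\begin{equation}\label{eq:min}
\Gamma(a_z,\pi)=\Phi(a)-\Phi(2a_z\pi)+\tau\ \ge\ \Phi(a)-\Phi(b)+\tau=\Delta_s(t).
\end{equation}
Now write $p=2p^v\pi$. Since $p^v=\sum_z\nu(z)a_z$, concavity gives
\[
G_v(p)=\Gamma(p^v,\pi)\ge\sum_z\nu(z)\,\Gamma(a_z,\pi)\ge\Delta_s(t).
\]

It remains to show that $\Delta_s\le\Delta_{s-1}$ for $s\ge2$. Work on $\F_2^s$
with $v$ the all-one vector. Let $a'$ and $b'$ be the corresponding
distributions on $\F_2^{s-1}$, and write $b'=2a'\pi'$. Viewed as a function on
$\F_2^s$ which ignores the last coordinate, $\pi'$ is a splitting for $v$. Hence
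$\Delta_s\le\Gamma(a,\pi')$ by \eqref{eq:min}.

In $\Gamma(a,\pi')$ the terms with $j=s$ vanish, because $K(u,u)=0$. In the
remaining terms, sum over $x_s$ first. The marginal of $a$ on the first $s-1$
coordinates is $a'$, so Cauchy--Schwarz gives
$\Gamma(a,\pi')\le\Gamma(a',\pi')=\Delta_{s-1}$.
\end{proof}

We record two consequences.

\begin{corollary}\label{cor:sum}
If $C$ is a $w$-LDPC code and $m=\dim C^\perp$, then for $0<t<1/2$
\begin{align}
H(\mu_t)&\le nH(t)-m\,h_w(t),\label{eq:ent}\\
\En(\mu_t)&\ge n\beta(t)+\tau(t)\big(H(\mu_t)-nH(t)\big)+m\,\Delta_w(t).
\label{eq:energy}
\end{align}
\end{corollary}

\begin{proof}
Let $v_1,\dots,v_m$ be a basis of checks. Let $p_0$ be the law of $X$ and put
$p_i=p_{i-1}^{v_i}$. Each $p_{i-1}$ is a convolution of $p_0$ with some
distribution, so Lemma~\ref{lem:gain} applies to it with $v=v_i$. We have
$p_m(x)=2^{-m}\mu_t(x+C^\perp)$. Hence $H(p_m)=H(\mu_t)+m$ and
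$\En(p_m)=\En(\mu_t)$. Also $H(p_0)=nH(t)$ and $\En(p_0)=n\beta(t)$. Summing
each part of the lemma over $i$ gives the two claims.
\end{proof}

\begin{corollary}\label{cor:der}
For $0<t<1/2$ we have $w\big(\beta_w'(t)-\beta'(t)\big)+\tau(t)h_w'(t)\ge0$.
\end{corollary}

\begin{proof}
Take $|v|=w$ and $t<t'<1/2$. Noise of rate $t'$ on $\supp v$ has the form
$\nu*b$. By Lemma~\ref{lem:gain},
$w(\beta_w(t')-\beta(t'))+\tau(t)h_w(t')\ge\Delta_w(t)$, and equality holds at
$t'=t$. Differentiate in $t'$ from the right.
\end{proof}

The distance enters through the next lemma, an entropy version of the spectral
argument of \cite{FT}.

\begin{lemma}\label{lem:gap}
Let $C$ be a linear code of dimension $k$ and distance at least $\delta n$. If
$0<t<1/2$ and $H(\mu_t)\le k-2n^{2/3}$, then $\En(\mu_t)\le(1-2\delta+o(1))n$,
uniformly in $t$ and $C$.
\end{lemma}

\begin{proof}
The adjacency operator of $\T$ has eigenvalues $n-2|c|$, $c\in C$, where $c=0$
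corresponds to the constant functions. The vector $f=\sqrt{\mu_t}$ has norm $1$.
Its squared projection on the constants is $\alpha=2^{-k}(\sum_Af(A))^2$.
Therefore $\En(\mu_t)\le(1-2\delta)n+2\delta\alpha n$, and we need only show
that $\alpha=o(1)$.

The function $F(X)=-\log\mu_t(X+C^\perp)$ has mean $H(\mu_t)$. Flipping one
coordinate of $X$ changes it by at most $\log\frac{1-t}t$. The Efron--Stein
inequality, together with $\ln u\le u^{1/2}-u^{-1/2}$ for $u\ge1$, gives
\[
\operatorname{Var}F\le n\,t(1-t)\log^2\tfrac{1-t}t\le n/\ln^22\le3n .
\]
Let $B$ be the set of cosets $A$ with $-\log\mu_t(A)\le k-n^{2/3}$. Then
$|B|\le2^{k-n^{2/3}}$, and $\mu_t(\T\setminus B)\le3n^{-1/3}$ by Chebyshev's
inequality. Applying Cauchy--Schwarz on $B$ and on its complement, we get
\[
\sqrt\alpha\le\sqrt{2^{-k}|B|}+\sqrt{\mu_t(\T\setminus B)}=o(1).\qedhere
\]
\end{proof}

We can now prove the theorem. If $R=0$, take $t=0$. Otherwise choose $w$-LDPC
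codes with $n\to\infty$, distance at least $\delta n$, and dimension $k$ with
$k/n\to R$. Define
\[
g(t)=H(t)-(1-R)h_w(t),\qquad
L(t)=\beta(t)+w(1-R)\big(\beta_w(t)-\beta(t)\big)+\tau(t)\big(R-g(t)\big).
\]

The entropy $H(\mu_t)$ is continuous in $t$. It equals $0$ at $t=0$ and $k$ at
$t=1/2$. So for large $n$ there is $t_n\in(0,1/2)$ with
$H(\mu_{t_n})=k-2n^{2/3}$. Pass to a subsequence along which $t_n\to t^*$.
Dividing \eqref{eq:ent} by $n$ and taking limits gives $g(t^*)\ge R$, and in
particular $t^*>0$. In the same way, \eqref{eq:energy}, \eqref{eq:Delta} and
Lemma~\ref{lem:gap} give
\[
L(t^*)\le1-2\delta .
\]
The functions $\beta,\beta_w,H,h_w$ all equal $1$ at $t=1/2$, so $L(1/2)=1$.
Hence $t^*<1/2$.

Let $t_0$ be the largest $t\in[0,t^*]$ with $g(t)\le R$. It exists because
$g(0)=0$. By continuity $g(t_0)=R$, so $t_0>0$, and $g\ge R$ on $[t_0,t^*]$.
Since $\beta'=\tau H'$, on this interval we have
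\[
L'=(1-R)\big[w(\beta_w'-\beta')+\tau h_w'\big]+\tau'\cdot(R-g)\ \ge\ 0 .
\]
Indeed, the bracket is nonnegative by Corollary~\ref{cor:der}, and both $\tau'$
and $R-g$ are nonpositive. Thus $L(t_0)\le L(t^*)\le1-2\delta$. Together with
$g(t_0)=R$, this is the statement of the theorem for $t=t_0$. \qed

\section{Proof of Theorem~\ref{thm:cq}}\label{sec:cq}

We use two known results. In both, a uniformly random word of a code
$C\subseteq\F_2^n$ is sent through $n$ copies of a fixed channel $W$. Let $I_C$
be the quantum mutual information between the codeword and the output.

\begin{itemize}
\item[(a)] The pretty good measurement returns a codeword which is wrong in any
given coordinate with probability at most $p_e(W)$. If $C$ has distance at least
$\delta n$, its average block error is therefore at most $p_e(W)/\delta$. This
is the decoding step in the proof of \cite[Theorem 1]{AG}.
\item[(b)] If some measurement decodes every codeword with error at most
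$\varepsilon<1$, then $\log|C|\le I_C+O(\sqrt n)$. The implied constant depends
only on $\varepsilon$ and on the output dimension of $W$
\cite[Section 5.2]{BDR}.
\end{itemize}

Let $C$ be a $w$-LDPC code of dimension $k$ and distance at least $\delta n$,
and suppose $p_e(W)<\delta$. Let $U$ be the unitary exchanging $\sigma_0$ and
$\sigma_1$. Conjugation by $U^{x_1}\otimes\dots\otimes U^{x_n}$ translates the
input by $x$. Since $C$ is linear, the pretty good measurement has the same
error for all codewords. Hence (a) and (b) give
\begin{equation}\label{eq:Fano}
k\le I_C+O(\sqrt n).
\end{equation}

Now let $X$ be uniform on $\F_2^n$ and let $B$ be the corresponding output. For
a basis of checks $v_1,\dots,v_{n-k}$, put $S_i=\langle v_i,X\rangle$ and
$S=(S_i)_i$. Given $S$, the input is uniform on a coset of $C$, so
$I(X;B\mid S)=I_C$ by the same symmetry. The bits $S_i$ are independent. The
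chain rule and strong subadditivity give
\[
n\chi(W)=I(X;B)=I_C+I(S;B)\ \ge\ I_C+\sum_iI(S_i;B)
\ \ge\ I_C+\sum_i\chi(W_{|v_i|}).
\]
For $s\le w$ we have $\chi(W_s)\ge\chi(W_w)$. To see this, reveal the last $w-s$
of the $w$ transmitted bits to the receiver of $W_w$: this can only increase the
information, and makes it equal to $\chi(W_s)$. Combining with \eqref{eq:Fano}
and letting $n\to\infty$ proves $R\le\chi(W)-(1-R)\chi(W_w)$.

For the second claim, write $\sigma_0=\bar\sigma+D$ and $\sigma_1=\bar\sigma-D$.
Expanding the definition of $p_e$ gives
\[
1-2p_e(W)=\Tr\big(D\bar\sigma^{-1/2}D\bar\sigma^{-1/2}\big).
\]
The outputs of $W_w$ are $\bar\sigma^{\otimes w}\pm D^{\otimes w}$, and they are
exchanged by $U$ acting on the first factor. Hence
$1-2p_e(W_w)=(1-2p_e(W))^w>(1-2\delta)^w$, and so
$\chi(W_w)\ge\kappa(\delta_w)$. Taking the infimum over $W$, we obtain
\[
R\le\kappa(\delta)-(1-R)\kappa(\delta_w).
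\]
On $(0,1/2)$ the function $\kappa$ lies between the Gilbert--Varshamov bound and
the first JPL bound, so $0<\kappa<1$. Rearranging gives both stated
inequalities. \qed

\section{Comparison to Other Bounds}\label{sec:compare}

Let $R=R_w(\delta)$, let $t$ be given by Theorem~\ref{thm:rate}, and put
$\rho=\frac12-\sqrt{\delta(1-\delta)}$. We may assume $t>0$, as otherwise $R=0$.
By \eqref{eq:dim} we have $w(1-R)\ge1$. By Cauchy--Schwarz,
$\beta_w(t)>\beta(t)$. The theorem therefore implies the weaker statements
\begin{equation}\label{eq:weak}
\beta(t)<\beta_w(t)\le1-2\delta=\beta(\rho),\qquad
R\le\psi(t),\quad\text{where }\psi=H-h_w/w .
\end{equation}
Here $w\psi(t)$ is the entropy of the coset of a noise vector of rate $t$ modulo
the repetition code of length $w$. It is strictly increasing on $[0,1/2]$, since
additional noise increases the entropy of a nonuniform distribution.

\emph{Bounds from balls.} By \eqref{eq:weak}, $t<\rho$, and so $R<\psi(\rho)$.
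At noise rate $\rho$ the coset just described has expected weight at most
$w\rho$. Gibbs' inequality gives
$w\psi(\rho)\le\log q_w(\lambda)-w\rho\log\lambda$ for all $0<\lambda\le1$.
Hence the bound of Theorem~\ref{thm:rate} is strictly below
$H(\rho)-c^*(w,\rho)$. As $c^*$ is optimal, this covers the bounds that
\cite{IS,SY} derive from Theorem~\ref{thm:FT}.

\emph{The one-check bound.} The method of \cite{AG} uses a pure-state channel,
and guesses each bit from the outputs in one check containing it. For the
channel of capacity $H(u)$ and a check of weight $w$, the difference of the two
conditional states has trace norm $2\beta_w(u)$. So the least possible error is
$(1-\beta_w(u))/2$, and bounding the rate by the capacity gives at best
\[
U_w(\delta)=H(\bar t\,),\qquad
\bar t=\max\{u\le1/2:\beta_w(u)\le1-2\delta\}.
\]
By \eqref{eq:weak}, $t\le\bar t$. Thus the bound of Theorem~\ref{thm:rate} is at
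most $\psi(\bar t\,)$, which is strictly less than $U_w(\delta)$.

\emph{Shortening.} Any upper bound on $R_w$, including ours, may be substituted
into the inequality
\[
R_w(\delta)\le(1-u)R_w\big(\tfrac\delta{1-u}\big)+u-\tfrac uw,
\qquad0\le u<1-2\delta,
\]
of \cite{BHL}. This operation preserves the order between bounds.

\subsection{The Case $w=3$}

With $\eta=t(1-t)$ we have
\[
\beta_3(t)=2\sqrt{\eta(1-3\eta)}+2\eta,\qquad
h_3(t)=3\eta H(t)+(1-3\eta)H\Big(\frac{t^3}{1-3\eta}\Big).
\]
The table gives rounded numerical values, which are not used in any proof. The
first row is from \cite[Table 1]{SY}, where the two bounds agree to this
precision.

\begin{center}
\begin{tabular}{lccc}
\hline
 & $\delta=0.2$ & $\delta=0.3$ & $\delta=0.4$\\
\hline
\cite{IS} and \cite{SY}, after shortening & 0.374 & 0.227 & 0.081\\
One-check bound $U_3$, after shortening & 0.360 & 0.206 & 0.072\\
Theorem~\ref{thm:rate}, without shortening & \textbf{0.269} & \textbf{0.155} & \textbf{0.059}\\
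Gilbert--Varshamov rate $1-H(\delta)$ & 0.278 & 0.119 & 0.029\\
\hline
\end{tabular}
\end{center}

For $\delta=\frac12-\epsilon$ with $\epsilon\to0$, the expansion
$\beta_3(t)-\beta(t)=2t+O(t^{3/2})$ and Theorem~\ref{thm:rate} give
\[
R_3(\delta)\le H\big(\epsilon^2-6\epsilon^3+O(\epsilon^4)\big).
\]
By comparison, $U_3(\delta)=H(\epsilon^2-2\epsilon^3+O(\epsilon^4))$, and the
first JPL bound is $H(\epsilon^2+O(\epsilon^4))$.

\subsection{The Case $w>3$}

Theorem~\ref{thm:ball} improves the ball estimates of \cite{SY} for all $w\ge4$.
For $w=4$ it replaces their bound $(1+4\lambda+6\lambda^2)^{n/4}$ by the sharp
bound $(1+4\lambda+3\lambda^2)^{n/4}$. For $w=4$ and $\delta=0.25$,
Theorem~\ref{thm:rate} gives about $0.273$, while $U_4(\delta)\approx0.325$ and
the first JPL bound is about $0.355$.

For every $w$ and $\delta$, the smaller of the bounds in
Theorems~\ref{thm:rate} and~\ref{thm:cq} is strictly below each of
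$H(\rho)-c^*(w,\rho)$, $U_w(\delta)$ and $\kappa(\delta)$.

For small $\delta$, the bounds of \cite{BKLM,BHL} can be better than
Theorem~\ref{thm:rate}. The bound of \cite{BKLM} is the special case of
Theorem~\ref{thm:cq} in which $W$ is the binary symmetric channel with crossover
probability $\delta/2$. We have not compared Theorem~\ref{thm:cq} with the
bounds of \cite{BHL} in this range.

\begin{thebibliography}{99}

\bibitem{AG}
O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum
channels,'' arXiv:2608.09347, 2026.

\bibitem{BDR}
S.~Beigi, N.~Datta, and C.~Rouz\'e, ``Quantum reverse hypercontractivity: its
tensorization and application to strong converses,'' \emph{Comm. Math. Phys.},
vol.~376, pp.~753--794, 2020. arXiv:1804.10100.

\bibitem{BHL}
Y.~Ben-Haim and S.~Litsyn, ``Upper bounds on the rate of LDPC codes as a
function of minimum distance,'' \emph{IEEE Trans. Inform. Theory}, vol.~52,
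no.~5, pp.~2092--2100, 2006.

\bibitem{BKLM}
D.~Burshtein, M.~Krivelevich, S.~Litsyn, and G.~Miller, ``Upper bounds on the
rate of LDPC codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, no.~9,
pp.~2437--2449, 2002.

\bibitem{FT}
J.~Friedman and J.-P.~Tillich, ``Generalized Alon--Boppana theorems and
error-correcting codes,'' \emph{SIAM J. Discrete Math.}, vol.~19, no.~3,
pp.~700--718, 2005.

\bibitem{Gallager}
R.~Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{GJL}
W.~Gay, F.~G.~Jeronimo, and L.~Liu, ``The honeycomb framework for code bounds,''
arXiv:2608.20287, 2026.

\bibitem{IS}
E.~Iceland and A.~Samorodnitsky, ``On coset leader graphs of LDPC codes,''
\emph{IEEE Trans. Inform. Theory}, vol.~61, no.~8, pp.~4158--4163, 2015.

\bibitem{MRRW}
R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey, and L.~R.~Welch, ``New upper bounds
on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE
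Trans. Inform. Theory}, vol.~23, no.~2, pp.~157--166, 1977.

\bibitem{OAI}
OpenAI, ``Improved bounds for binary and spherical codes,'' in \emph{Ten
Advances in Mathematics and Theoretical Computer Science}, ch.~2, 2026.

\bibitem{Salmon}
A.~Salmon, ``The rate of the Delsarte bound for binary codes and spheres,''
arXiv:2610.21263, 2026.

\bibitem{Sam}
A.~Samorodnitsky, ``A modified logarithmic Sobolev inequality for the Hamming
cube and some applications,'' arXiv:0807.1679, 2008.

\bibitem{SY}
C.~Shangguan and Y.~Yang, ``Improved rate-versus-distance upper bounds for LDPC
codes,'' arXiv:2605.01213, 2026.

\end{thebibliography}

\end{document}
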